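\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\gr}{\mathfrak g_{\mathbf r}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Var}{\operatorname{Var}}

\title{An entropy approach to metastability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Beltr\'an and Landim derived the metastable behavior of reversible
  Markov chains from the spectral gaps of the wells and an $L^2$ bound
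  on the initial state. We remove reversibility and replace the $L^2$
  bound by an entropy condition, which we show to be sharp. The limit
  theorem comes with a total variation estimate which is uniform in
  time, and whose constants depend neither on the number of wells nor
  on their measures.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The pathwise approach of Cassandro, Galves, Olivieri and Vares
\cite{cgov, ov} describes the exit of a Markov chain from a metastable
set by means of large deviations. Sharp asymptotics for the transition
times came later, with the potential theoretic approach of Bovier,
Eckhoff, Gayrard and Klein \cite{begk, bh}.

In the martingale approach of Beltr\'an and Landim \cite{bl2, bl7},
metastability means that the label of the well occupied by the chain,
called the order, is asymptotically Markovian in some time scale
$\theta_N$. These two articles treat chains which visit points. The
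main result of \cite{bl}, Theorem 2.2 there, dispenses with this
property. It concerns reversible chains with a fixed number of wells,
and gives the convergence of the finite-dimensional distributions of
the order under three hypotheses. The smallest spectral gap $\gr$ of
the chains reflected in the wells is much larger than $1/\theta_N$.
Certain mean jump rates, expressed through the soft capacities of
Bianchi and Gaudilli\`ere \cite{bg}, converge. Finally, the density of
the initial state satisfies an $L^2$ bound. The last hypothesis also
restricts the wells: the local equilibrium of a well is admissible
only if the measure of that well is at least a fixed fraction of the
second largest one.

The theory has since grown in several directions. Landim, Loulakis
and Mourragui \cite{llm} proved that the state of the chain approaches
a mixture of local equilibria, assuming mixing conditions and the
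convergence of the order from every point of the wells. Bianchi,
Gaudilli\`ere and Milanesi \cite{bgm} obtained quantitative results
for reversible chains with two wells. They allow any initial state
when the local relaxation times, multiplied by the logarithm of the
inverse of the smallest local equilibrium weight, are small compared
with the exit time. Landim, Marcondes and Seo \cite{lms} showed that
the convergence of the order in the Skorohod topology from every point
of the wells, with a negligible time spent outside them, is equivalent
to a property of the resolvent equation. Kim and Lee \cite{kl}
extended this characterization to countably many wells. It carries no
error bound, and it does not follow from estimates on the spectral
gaps; see Remark \ref{r1}.

Error bounds have mostly been studied in the literature on
coarse-graining. Sarich, No\'e and Sch\"utte \cite{sns} estimate the
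$L^2$ error of Markov state models in terms of the leading
eigenfunctions. Berglund \cite{ber} obtains an approximation uniform
in time in a small noise regime. Hilder and Sharma \cite{hs},
following Legoll and Leli\`evre \cite{ll}, bound the error on the
one-time distributions of a possibly non-reversible chain in terms of
the initial entropy; see also \cite{hms}. They assume logarithmic
Sobolev inequalities in the wells, and the constant in their
time-uniform estimate depends on the generator and on its stationary
measure.

We turn to the results of this article. Let $\gamma\le\gr$ be the
parameter of the soft capacities, let $\lambda$ be the largest total
jump rate of the reduced chain of \cite{bl}, and let $H$ be the
relative entropy of the initial state. Theorem \ref{t1} states that,
at \emph{every} time $t$, the distance in total variation between the
state of the chain (more precisely, of its trace on the wells) and the
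mixture of local equilibria predicted by the reduced chain is at most
\begin{equation*}
C\, \Big\{ \frac{\lambda}{\gamma} \;+\; \frac{\gamma\, (1+H)}{\gr}
\;+\; e^{-\gamma t} \Big\}\;.
\end{equation*}
The constant $C$ is universal. The chain need not be reversible, and
nothing is assumed about the number of wells or their measures. A
similar bound holds for joint distributions. Neither of the first two
terms can be replaced by one of smaller order.

Theorem \ref{t2} is the corresponding limit theorem. It contains
\cite[Theorem 2.2]{bl}, and it allows the initial density and the
ratios between the measures of the wells to be as large as
$\exp\{o(\gr/\gamma)\}$. It also shows that the convergence of the
rates is necessary. Theorem \ref{t3} transfers the conclusion from the
trace to the original chain, with no mixing hypothesis. Proposition
\ref{p1} shows that the entropy condition is sharp: when $H$ is a
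small multiple of $\theta_N\gr$, the limit may fail to be Markovian.

The proof does not use martingale problems. We compare the chain with
a second one which, at rate $\gamma$, is resampled from the
equilibrium of its current well. Alternating the dynamics with a
projection on local equilibria is the idea behind Markov state models
\cite{sns}. The control of local equilibrium by entropy production
goes back to Guo, Papanicolaou and Varadhan \cite{gpv} and is also the
basis of \cite{ll, hs}. Approximate intertwining relations such as
\eqref{e43} were proposed as a description of metastability in
\cite{acgm}. Two estimates appear to be new. Proposition \ref{p2}
couples the entropy production with an energy estimate for the
backward equation, and bounds the effect of all the resamplings
together. Lemma \ref{l2} turns the resampled chain into a Markov chain
on the wells, with an error which does not grow with time.

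Sections \ref{sec3} and \ref{sec4} contain these two estimates,
Section \ref{sec5} the proofs of the theorems, Section \ref{sec6} the
counterexamples, and Section \ref{sec7} two applications.

\section{Notation and results}
\label{sec2}

For each $N\ge 1$, let $\eta(t)$ be an irreducible, positive
recurrent, continuous-time Markov chain on a countable set $E_N$, with
jump rates $R(\eta,\xi)$ and stationary probability measure $\pi$. We
set $R(\eta,\eta)=0$ and suppose, as in \cite{bl}, that
\begin{equation}
\label{e21}
\sum_{\eta, \xi} \pi(\eta)\, R(\eta,\xi) \;<\; \infty\;.
\end{equation}
Reversibility is not assumed. The dependence on $N$ is usually left
implicit, and $a_N\ll b_N$ means that $a_N/b_N\to 0$. We write
$\bb P_\nu$, $\bb E_\nu$ for probability and expectation when the
initial state is $\nu$, and $\mu(f)$ for the integral of $f$ with
respect to $\mu$. The norm of a signed measure is
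$\Vert\mu\Vert = \sum_\eta |\mu(\eta)|$, and the norm of a kernel is
the supremum of the norms of its rows. The letter $C$ stands for a
universal constant whose value may vary.

The wells are disjoint, non-empty subsets $\ms E^x_N$ of $E_N$,
indexed by $x\in S=\{1,\dots,\kappa\}$, $\kappa\ge 2$. Their union is
$\ms E_N$, and $\Delta_N = E_N\setminus \ms E_N$. Let $\pi_x$ and
$\pi_{\ms E}$ be the measure $\pi$ conditioned to $\ms E^x_N$ and to
$\ms E_N$. Put $\Psi = x$ on $\ms E^x_N$ and $\Psi=0$ on $\Delta_N$.

\smallskip\noindent{\bf A. Trace process.} Removing the excursions in
$\Delta_N$ from the trajectory produces the trace $\eta^{\ms E}(t)$.
It is an irreducible Markov chain on $\ms E_N$, with stationary
measure $\pi_{\ms E}$ and rates
\begin{equation}
\label{e22}
R^{\ms E}(\eta,\xi) \;=\; R(\eta,\xi) \;+\; \sum_{\zeta\in\Delta_N}
R(\eta,\zeta)\, \bb P_\zeta[\,\eta(\cdot) \text{ enters $\ms E_N$ at
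$\xi$}\,]\;, \quad \eta\ne\xi\;;
\end{equation}
see \cite[Section 6]{bl2}. It inherits \eqref{e21}. The \emph{order}
is the process $X^N_t = \Psi(\eta^{\ms E}(t))$.

\smallskip\noindent{\bf B. Reflected process.} Let
\begin{equation*}
\mf g_{\mb r,x} \;=\; \inf_f \, \frac{1}{2 \Var_{\pi_x}(f)}
\sum_{\eta,\xi\in \ms E^x_N} \pi_x(\eta)\, R(\eta,\xi)\,
[f(\xi)-f(\eta)]^2 \;, \qquad \gr \;=\; \min_{x\in S} \mf g_{\mb r,x}\;,
\end{equation*}
where $f$ ranges over the bounded, non-constant functions on
$\ms E^x_N$, and $\mf g_{\mb r,x}=\infty$ if the well is a single
point. For a reversible chain, $\mf g_{\mb r,x}$ is the spectral gap
of the chain reflected in $\ms E^x_N$. In general, it is the gap of
the symmetrized chain reflected in $\ms E^x_N$.

\smallskip\noindent{\bf C. Reduced chain.} Fix $\gamma=\gamma_N>0$,
and let $\sigma$ be an exponential variable of rate $\gamma$,
independent of the chain. For $\eta\in\ms E_N$ and $x\ne y\in S$, set
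\begin{equation*}
V(\eta,y) = \bb P_\eta[X^N_\sigma = y]\;, \quad
r_N(x,y) = \gamma\, \pi_x\big(V(\cdot,y)\big)\;, \quad
\lambda = \max_{x\in S} \sum_{y\ne x} r_N(x,y)\;.
\end{equation*}
These are the rates of \cite[Section 2.C]{bl}, because $\sigma$ is the
time at which the $\gamma$-enlargement used there first jumps to the
copy of $\ms E_N$. In the reversible case they are linear combinations
of soft capacities \cite[Remark 2.10]{bl}. By Lemma \ref{l1} below,
\begin{equation}
\label{e23}
\lambda \;\le\; \bar\lambda \;:=\; \max_{x\in S}
\sum_{\eta\in\ms E^x_N} \sum_{\xi\in \ms E_N\setminus \ms E^x_N}
\pi_x(\eta)\, R^{\ms E}(\eta,\xi)
\end{equation}
for every $\gamma$. The double sum is the usual capacity between
$\ms E^x_N$ and the other wells, divided by $\pi(\ms E^x_N)$.

Given a probability measure $\nu$ on $\ms E_N$, the \emph{reduced
chain} $Y^N_t$ is the Markov chain on $S$ with rates $r_N$ and initial
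distribution $\nu V = \sum_\eta \nu(\eta) V(\eta,\cdot)$. Its
generator is denoted by $Q$.

\smallskip\noindent{\bf D. An estimate uniform in time.} For a finite
measure $\mu$ and a probability measure $\mu'$, let
$H(\mu|\mu') = \sum_\eta \mu(\eta) \log [\mu(\eta)/\mu'(\eta)]$. Given
times $0=t_0<t_1<\dots<t_k$, write $s_i=t_i-t_{i-1}$. Let
$\xi_1,\dots,\xi_k$ be random configurations which, conditionally on
$Y^N$, are independent, $\xi_i$ having distribution $\pi_y$ with
$y=Y^N_{t_i}$.

\begin{theorem}
\label{t1}
Let $0<\gamma\le\gr$, let $\nu$ be a probability measure on $\ms E_N$,
and let $\Phi$ be a function on $\ms E_N$ which takes at most $n$
values. For all $0<t_1<\dots<t_k$, the distributions of
\begin{equation*}
\big(\Phi(\eta^{\ms E}(t_1)), \dots, \Phi(\eta^{\ms E}(t_{k-1})),
\eta^{\ms E}(t_k)\big) \quad\text{and}\quad
\big(\Phi(\xi_1), \dots, \Phi(\xi_{k-1}), \xi_k\big)\;,
\end{equation*}
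the first one under $\bb P_\nu$, differ in norm by at most
\begin{equation*}
C\, k\, \frac{\lambda}{\gamma} \;+\; \frac{\gamma}{\gr}\,
\big\{ k + 9\, H(\nu|\pi_{\ms E}) + 9\, (k-1) \log n \big\}
\;+\; 2 \sum_{i=1}^k e^{-\gamma s_i}\;.
\end{equation*}
In particular, for every $t>0$,
\begin{equation}
\label{e24}
\Big\Vert \Law (\eta^{\ms E}(t)) - \sum_{y\in S} \bb P[Y^N_t=y]\, \pi_y
\Big\Vert \;\le\; C\, \frac{\lambda}{\gamma} + \frac{\gamma}{\gr}\,
\big\{1 + 9\, H(\nu|\pi_{\ms E})\big\} + 2\, e^{-\gamma t}\;.
\end{equation}
\end{theorem}

The choice $\Phi=\Psi$ gives the finite-dimensional distributions of
the order. If $\ms E_N$ is finite, one may take the identity for
$\Phi$. As there is no upper bound on the times, one reduced chain
describes all the time scales longer than $1/\gamma$. If
$\bar\lambda\le\gr$ and $H=H(\nu|\pi_{\ms E})<\infty$, the choice
$\gamma^2 = \bar\lambda\,\gr/(1+H)$ bounds the first two terms in
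\eqref{e24} by $C\{\bar\lambda\,(1+H)/\gr\}^{1/2}$.

\smallskip\noindent{\bf E. Entropy theory.} In the rest of this
section $\kappa$ does not depend on $N$. When only the order is
observed, a smaller entropy is enough. Let
\begin{equation*}
\ms M \;=\; 1 - \max_{x\in S} \pi_{\ms E}(\ms E^x_N)\;, \qquad
H_*(\nu) \;=\; \sum_{\eta\in\ms E_N} \nu(\eta) \log \Big( 1 +
\ms M\, \frac{\nu(\eta)}{\pi_{\ms E}(\eta)} \Big)\;.
\end{equation*}
Since $v\log(1+v)\le v\log v+1$, we have
$H_*(\nu)\le H(\nu|\pi_{\ms E})+1$. Fix sequences $\theta_N$,
$\gamma_N$ such that $\theta_N\gamma_N\to\infty$, and probability
measures $\nu_N$ on $\ms E_N$. The two hypotheses are
\begin{equation}
\tag*{\bf (E)}
\gamma_N\, \{ 1 + H_*(\nu_N) \} \;\ll\; \gr
\end{equation}
and the existence of finite numbers $r(x,y)$ such that
\begin{equation}
\tag*{\bf (R)}
\lim_{N\to\infty} \theta_N\, r_N(x,y) \;=\; r(x,y)\;, \quad
x\ne y\in S\;.
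\end{equation}

\begin{theorem}
\label{t2}
{\rm (a)} Assume {\bf (E)}, {\bf (R)} and that $\nu_N V\to m$. Under
$\bb P_{\nu_N}$, the finite-dimensional distributions of
$(X^N_{t\theta_N} : t>0)$ converge to those of the Markov chain $Y_t$
with rates $r$ and initial distribution $m$.

{\rm (b)} Assume that {\bf (E)} holds for $\nu_N=\pi_x$, for all
$x\in S$, and let $r$ be any jump rates on $S$. Then {\bf (R)} holds
if and only if, for all $x\in S$, the finite-dimensional distributions
of $X^N_{t\theta_N}$ under $\bb P_{\pi_x}$ converge to those of the
chain with rates $r$ started at $x$.
\end{theorem}

The sequence $\nu_N V$ always converges along subsequences. Note that
$H_*(\pi_x) = \log\{1+\ms M/\pi_{\ms E}(\ms E^x_N)\}$. Thus the ratio
$\ms M/\pi_{\ms E}(\ms E^x_N)$, which has to be bounded in \cite{bl},
only needs to be $\exp\{o(\gr/\gamma_N)\}$. For reversible chains, the
next statement is \cite[Theorem 2.2]{bl}. It falls within the case of
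Theorem \ref{t2} in which $H_*(\nu_N)$ is bounded.

\begin{corollary}
\label{c1}
Assume {\bf (R)} and $\theta_N^{-1}\ll\gamma_N\ll\gr$. Let
$\ms M_x = \min\{\pi_{\ms E}(\ms E^x_N), 1-\pi_{\ms E}(\ms E^x_N)\}$.
Suppose that $\nu_N(\ms E^{x_0}_N)=1$ and that
$f=d\nu_N/d\pi_{\ms E}$ satisfies
$\pi_{\ms E}(f^2)\le C_0/\max_x \ms M_x$, with $C_0$ independent of
$N$. Then the hypotheses of Theorem \ref{t2}{\rm (a)} hold with
$m=\delta_{x_0}$.
\end{corollary}

\smallskip\noindent{\bf F. The original process.} To return from the
trace to the chain $\eta(t)$, it is enough that the time spent outside
the wells be negligible: for all $t>0$,
\begin{equation}
\tag*{\bf (D)}
\lim_{N\to\infty} \int_0^t \bb P_{\nu_N} [\, \eta(s\theta_N)\in
\Delta_N\,]\, ds \;=\; 0\;.
\end{equation}

\begin{theorem}
\label{t3}
Assume {\bf (R)}, {\bf (D)}, that $\nu_N V\to m$, and that
$\gamma_N\{1+H(\nu_N|\pi)\}\ll\gr$. Fix $0<t_1<\dots<t_k$. Let $Y$ be
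as in Theorem \ref{t2}, and let $\xi$ have distribution $\pi_y$,
$y=Y_{t_k}$, conditionally on $Y$. Then the distance in total
variation between the distributions of
\begin{equation*}
\big(\Psi(\eta(t_1\theta_N)), \dots, \Psi(\eta(t_{k-1}\theta_N)),
\eta(t_k\theta_N)\big) \quad\text{and}\quad
(Y_{t_1}, \dots, Y_{t_{k-1}}, \xi)\;,
\end{equation*}
the first one under $\bb P_{\nu_N}$, tends to $0$.
\end{theorem}

The conclusion implies {\bf (D)}, by dominated convergence, so this
hypothesis is necessary. For $\nu_N=\pi_x$ it holds whenever
$\pi(\Delta_N)\ll\pi(\ms E^x_N)$.

\smallskip\noindent{\bf G. Optimality.} The chains in the next result
are reversible and have three wells. Moreover, $\Delta_N=\varnothing$,
$\theta_N=1$, $\gr\to\infty$ and $\nu_N=\pi_1$.

\begin{proposition}
\label{p1}
Fix $0<\beta\le 1$.

{\rm (a)} There is a sequence of chains with
$H(\nu_N|\pi)\le 9\beta\,\theta_N\gr$ for large $N$, for which
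{\bf (R)} holds with the same limit for all
$\theta_N^{-1}\ll\gamma_N\ll\gr$, but the one-dimensional
distributions of the order do not converge to those of a
time-homogeneous Markov chain on $S$.

{\rm (b)} There are a sequence of chains and a sequence
$\gamma_N\to\infty$ such that {\bf (R)} holds,
$\gamma_N\{1+H(\nu_N|\pi)\}\le 9\beta\,\gr$ for large $N$, and
\begin{equation*}
\lim_{N\to\infty} \big|\, \bb P_{\nu_N}[X^N_1=3] - \bb P[Y^N_1=3]
\,\big| \;\ge\; \beta/9\;.
\end{equation*}
\end{proposition}

Hence the symbol $\ll$ in {\bf (E)} cannot be replaced by an
inequality with a small constant, and the entropy term in \eqref{e24}
has the right order. So has the term $\lambda/\gamma$. Indeed, take a
chain on two points with both rates equal to $1$, each point being a
well. Then $\gr=\infty$ and $\lambda=\gamma/(\gamma+2)$. If the chain
starts from a point, the left hand side of \eqref{e24} at $t=1$ equals
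$|e^{-2}-\lambda e^{-2\lambda}|$, which is equivalent to
$2e^{-2}/\gamma$ as $\gamma\to\infty$.

The results above use the wells only through their spectral gaps. They
do not replace criteria based on mixing times, such as \cite[Theorem
2.4]{bl}, when the mixing times are much shorter than $H/\gr$.

\section{The resampled process}
\label{sec3}

In this section, $\eta(t)$ is any irreducible chain on a countable set
$E$ whose stationary probability measure $\pi$ satisfies \eqref{e21}.
Its generator is $L$ and its semigroup is $P_t$. For a bounded
function $u$, let
\begin{equation*}
(\Gamma u)(\eta) \;=\; \sum_\xi R(\eta,\xi)\, [u(\xi)-u(\eta)]^2\;,
\qquad D(u) \;=\; \tfrac 12\, \pi(\Gamma u)\;.
\end{equation*}
Then $\Gamma u = Lu^2-2uLu$, and $D(u)=-\pi(uLu)$ because $\pi$ is
stationary. Fix a partition of $E$, and let $\Pi$ be the conditional
expectation under $\pi$ given this partition. Denote by
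$\Vert\cdot\Vert_2$ the norm of $L^2(\pi)$, and assume that for some
$\mf g>0$ and all bounded $u$,
\begin{equation}
\label{e31}
\Vert u-\Pi u\Vert_2^2 \;\le\; D(u)/\mf g\;.
\end{equation}

The \emph{resampled process} $\zeta(t)$ is the chain with generator
$L+\gamma(\Pi-I)$. It evolves as $\eta(t)$, except that at the points
of a Poisson process of rate $\gamma$ it is replaced by a sample of
$\pi$ conditioned to its current cell. Its semigroup $\widehat P_t$
leaves $\pi$ invariant. We assume throughout the section that
$\gamma\le\mf g$.

\begin{proposition}
\label{p2}
Let $\mu$ be a finite measure on $E$ with $H(\mu|\pi)<\infty$. For all
$T\ge 0$ and $F:E\to[-1,1]$,
\begin{equation*}
\big|\, \mu P_T F - \mu \widehat P_T F \,\big| \;\le\;
\frac{\gamma}{\mf g}\, \Big\{ \mu P_T (F^2) \;+\; 9\,
\big[ H(\mu|\pi) - H(\mu P_T|\pi) \big] \Big\}\;.
\end{equation*}
\end{proposition}

\begin{proof}
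Let $f=d\mu/d\pi$. We may assume that $1/j\le f\le j$ for some $j$.
Indeed, if $f$ is replaced by $(f\wedge j)\vee j^{-1}$ and
$j\to\infty$, the measures converge in norm, the initial entropies
converge by dominated convergence, and Fatou's lemma applies to the
entropies at time $T$. Set
\begin{equation*}
\mu_t=\mu P_t\;, \quad h_t = (d\mu_t/d\pi)^{1/2}\;, \quad
u_t = \widehat P_{T-t}F\;, \quad w_t = u_t-\Pi u_t\;.
\end{equation*}
Then $1/j\le h_t^2\le j$, $|u_t|\le 1$ and $|w_t|\le 2$. These bounds
and \eqref{e21} justify the term by term differentiations below. We
often omit the index $t$. Since $\partial_t u = -Lu+\gamma w$,
differentiating $\mu_t(u_t)$ gives
\begin{equation}
\label{e32}
\mu P_T F - \mu \widehat P_T F \;=\; \gamma \int_0^T \mu_t(w_t)\, dt\;.
\end{equation}

\smallskip\noindent{\bf Step 1: entropy production.} As
$\log v\le v-1$,
\begin{equation*}
\frac{d}{dt} H(\mu_t|\pi) \;=\; 2\sum_{\eta,\xi} \pi(\eta) R(\eta,\xi)\,
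h(\eta)^2 \log\frac{h(\xi)}{h(\eta)} \;\le\; 2\, \pi(hLh)\;.
\end{equation*}
Therefore,
\begin{equation}
\label{e33}
2\int_0^T D(h_t)\, dt \;\le\; H(\mu|\pi)-H(\mu_T|\pi)\;.
\end{equation}

\smallskip\noindent{\bf Step 2: a bound at fixed time.} Let
$\bar h=\Pi h$, $a=\Vert h-\bar h\Vert_2$ and $c=\Vert hw\Vert_2$, so
that $a^2\le D(h)/\mf g$ and $c^2=\mu_t(w^2)$. Let $G$ be constant on
each cell, with $|G|\le 1$. Then $\pi(\bar h^2Gw)=0$. Since
$h^2-\bar h^2 = 2h(h-\bar h)-(h-\bar h)^2$, the Schwarz inequality
yields
\begin{equation}
\label{e34}
|\mu_t(Gw)| \;=\; \big|\pi\big((h^2-\bar h^2)\,Gw\big)\big|
\;\le\; 2ac+2a^2\;.
\end{equation}
To estimate $c$, we apply \eqref{e31} to the product $hu$. Because
$\bar h w=(I-\Pi)(\bar hu)$,
\begin{equation*}
c \;\le\; \Vert \bar h w\Vert_2+2a \;\le\;
\Vert (I-\Pi)(hu)\Vert_2+3a \;\le\; \{D(hu)/\mf g\}^{1/2}+3a\;.
\end{equation*}
The increment of $hu$ from $\eta$ to $\xi$ is
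$h(\eta)[u(\xi)-u(\eta)]+u(\xi)[h(\xi)-h(\eta)]$. Hence
$D(hu)\le\mu_t(\Gamma u)+2D(h)$. By \eqref{e34} with $G=1$,
\begin{equation}
\label{e35}
|\mu_t(w)| \;\le\; \frac{D(hu)}{\mf g}+9a^2 \;\le\;
\frac{1}{\mf g}\, \big\{ \mu_t(\Gamma u)+11\, D(h) \big\}\;.
\end{equation}

\smallskip\noindent{\bf Step 3: the energy of the backward solution.}
We have
\begin{equation*}
\frac{d}{dt}\, \mu_t(u_t^2) \;=\; \mu_t(\Gamma u)+2\gamma\, \mu_t(uw)\;.
\end{equation*}
By \eqref{e34} with $G=\Pi u$,
\begin{equation*}
\mu_t(uw) \;=\; c^2+\mu_t(w\,\Pi u) \;\ge\; c^2-2ac-2a^2 \;\ge\; -3a^2\;.
\end{equation*}
Integrating in time and using $\gamma a^2\le D(h)$, we obtain
\begin{equation}
\label{e36}
\int_0^T \mu_t(\Gamma u_t)\, dt \;\le\; \mu_T(F^2)+6\int_0^T D(h_t)\, dt\;.
\end{equation}

By \eqref{e35} and \eqref{e36}, the absolute value of \eqref{e32} is
at most $(\gamma/\mf g)\{\mu_T(F^2)+17\int_0^T D(h_t)\,dt\}$. The
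proposition now follows from \eqref{e33}.
\end{proof}

We extend this estimate to several times $0=t_0<t_1<\dots<t_k$. In the
next two results both processes start from a probability measure
$\nu$.

\begin{corollary}
\label{c2}
Let $\Phi$ be a function on $E$ which takes at most $n$ values. The
distribution of
$(\Phi(\eta(t_1)),\dots,\Phi(\eta(t_{k-1})),\eta(t_k))$ and that of
the same vector built from $\zeta$ differ in norm by at most
\begin{equation*}
(\gamma/\mf g)\, \big\{ k+9\,H(\nu|\pi)+9\,(k-1)\log n \big\}\;.
\end{equation*}
\end{corollary}

\begin{proof}
Assume that $H(\nu|\pi)<\infty$. For $0\le i\le k$, call $i$-th hybrid
the process which evolves as $\eta$ until time $t_i$ and as $\zeta$
afterwards. For $1\le i\le k$ and a word $\mb a=(a_1,\dots,a_{i-1})$
of values of $\Phi$, let
\begin{equation*}
\mu^{\mb a} \;=\; \bb P_\nu\big[\, \Phi(\eta(t_j))=a_j \text{ for }
1\le j<i\,,\; \eta(t_{i-1})\in\cdot\,\big]\;.
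\end{equation*}
Let $U_i=\sum_{\mb a}H(\mu^{\mb a}|\pi)$ and
$U'_i=\sum_{\mb a}H(\mu^{\mb a}P_{s_i}|\pi)$, the sums running over
the words of length $i-1$. The hybrids $i-1$ and $i$ have the same
dynamics outside $[t_{i-1},t_i]$. By the Markov property and
Proposition \ref{p2}, the distributions of their vectors differ by at
most
\begin{equation*}
\sum_{\mb a} \Vert \mu^{\mb a}P_{s_i}-\mu^{\mb a}\widehat P_{s_i}\Vert
\;\le\; (\gamma/\mf g)\, \{1+9\,(U_i-U'_i)\}\;.
\end{equation*}
The functional $H(\cdot|\pi)$ is additive over measures with disjoint
supports, so $U'_i=U_{i+1}$ for $i<k$. Moreover $U_1=H(\nu|\pi)$. By
Jensen's inequality, $H(\mu|\pi)\ge\mu(E)\log\mu(E)$. There are at
most $n^{k-1}$ words of length $k-1$ and their masses add up to $1$,
whence $U'_k\ge-(k-1)\log n$. Summing over $i$ gives the result.
\end{proof}

\begin{corollary}
\label{c3}
Let $A_*$ be a cell with $M:=1-\pi(A_*)>0$, and let $f=d\nu/d\pi$. For
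all cells $A_1,\dots,A_k$, the probabilities of the events
$\{\eta(t_i)\in A_i,\ 1\le i\le k\}$ and
$\{\zeta(t_i)\in A_i,\ 1\le i\le k\}$ differ by at most
\begin{equation*}
k\,(\gamma/\mf g)\, \big\{ 1+k+9\, \nu\big(\log(1+Mf)\big) \big\}\;.
\end{equation*}
\end{corollary}

\begin{proof}
Assume that the bound is finite. The probabilities of the event for
the hybrids $i$ and $i-1$ differ by
$\mu(P_{s_i}-\widehat P_{s_i})G$, where $\mu\le\nu P_{t_{i-1}}$ and
\begin{equation*}
G(\eta) \;=\; \bb P_\eta[\,\zeta(t_j-t_i)\in A_j \text{ for }
i\le j\le k\,]\;.
\end{equation*}
Let $F=G-1$ if $A_i=\dots=A_k=A_*$, and $F=G$ otherwise. In both
cases $|F(\eta)|$ is at most the probability that one of the
configurations $\zeta(t_j-t_i)$ lies outside $A_*$. By stationarity,
$\pi(F^2)\le kM$.

Both semigroups preserve $\pi$ and the constants. The difference is
thus unchanged if $G$ is replaced by $F$ and $\mu$ by
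$\tilde\mu=\mu+\pi/M$. We apply Proposition \ref{p2} to $\tilde\mu$
and $F$. First, $\tilde\mu P_{s_i}(F^2)\le 1+k$. Next, let
\begin{equation*}
\varphi(v) \;=\; (v+M^{-1})\log(1+Mv)-v\;, \quad v\ge 0\;.
\end{equation*}
This function is convex and increasing, satisfies
$0\le\varphi(v)\le v\log(1+Mv)$, and differs from
$(v+M^{-1})\log(v+M^{-1})$ by an affine function. As the total mass is
conserved,
\begin{equation*}
H(\tilde\mu|\pi)-H(\tilde\mu P_{s_i}|\pi) \;\le\;
\pi\Big(\varphi\Big(\frac{d\mu}{d\pi}\Big)\Big) \;\le\;
\pi\Big(\varphi\Big(\frac{d\nu P_{t_{i-1}}}{d\pi}\Big)\Big) \;\le\;
\pi(\varphi(f))\;,
\end{equation*}
where the last step is Jensen's inequality. The right hand side is at
most $\nu(\log(1+Mf))$. It remains to sum over $i$.
\end{proof}

\section{Reduction of the resampled process}
\label{sec4}

We now show that the resampled process is close to the reduced chain
at all times. Spectral gaps play no role in this section. The first
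lemma holds for any chain as in Section \ref{sec3}.

\begin{lemma}
\label{l1}
Let $A$ be a non-empty set, $\pi_A=\pi(\,\cdot\,|A)$ and
$d(s)=\pi_AP_s(A^c)$. Then $\Vert\pi_AP_s-\pi_A\Vert=2d(s)$ and, for
all $s$, $u\ge 0$ and $T>0$,
\begin{equation}
\label{e41}
|d(s+u)-d(u)| \;\le\; d(s)\;, \qquad
\sup_{u\le T} d(u) \;\le\; \frac 2T \int_0^{2T} d(s)\, ds\;.
\end{equation}
Moreover,
$d(s)\le s\sum_{\eta\in A}\sum_{\xi\notin A}\pi_A(\eta)R(\eta,\xi)$.
Finally, if $\sigma$ is exponential of rate $\gamma$,
\begin{equation}
\label{e42}
d(s) \;\le\; 4\,(1+\gamma s)\, \bb E[d(\sigma)]\;.
\end{equation}
\end{lemma}

\begin{proof}
By stationarity, $\pi_AP_s\le\pi/\pi(A)$. Thus $\pi_AP_s\le\pi_A$ on
$A$, which gives the identity. The same inequality bounds the expected
number of jumps from $A$ to $A^c$ before time $s$, and hence $d(s)$,
by $s$ times the double sum.

Since $P_u$ is a contraction,
$\Vert\pi_AP_{s+u}-\pi_AP_u\Vert\le 2d(s)$. This proves the first
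inequality in \eqref{e41}. In particular $d(u)\le d(s)+d(s+u)$, and an
average over $s\in[0,T]$ proves the second one. Taking instead
$s=\sigma$, and using
$\bb E[d(\sigma+u)]\le e^{\gamma u}\,\bb E[d(\sigma)]$, we get
$d(u)\le(1+e)\,\bb E[d(\sigma)]$ for $u\le 1/\gamma$. As $d$ is
subadditive, \eqref{e42} follows.
\end{proof}

Applied to the trace process and to $A=\ms E^x_N$, the lemma proves
\eqref{e23}, because in this case
$\gamma\,\bb E[d(\sigma)]=\sum_{y\ne x}r_N(x,y)$.

The wells seen at the resampling times form a Markov chain, but its
steps are correlated with the time intervals in which they occur. The
next lemma removes this correlation.

\begin{lemma}
\label{l2}
Let $\epsilon>0$, and let $(K_s:s\ge 0)$ be a measurable family of
stochastic matrices on $S$ such that $K_s(x,x)\ge 1-4\epsilon(1+s)$
for all $x$, $s$. Let $\sigma_1,\sigma_2,\dots$ be the successive
spacings of a Poisson process of rate $1$ on $\bb R_+$, let $j(t)$ be
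its number of points in $[0,t]$, and let $K=\bb E[K_{\sigma_1}]$. Then
\begin{equation*}
\sup_{t\ge 0}\, \big\Vert\, \bb E[K_{\sigma_1}\cdots K_{\sigma_{j(t)}}]
-e^{t(K-I)} \big\Vert \;\le\; C\,\epsilon\;.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\epsilon\le 1/32$. Let
$q(s)=\min\{1,4\epsilon(1+s)\}$ and $p=\bb E[q(\sigma_1)]$, so that
$4\epsilon\le p\le 8\epsilon\le 1/4$. By hypothesis,
$K_s=(1-q(s))I+q(s)J_s$ for some stochastic matrix $J_s$.

\smallskip\noindent{\bf Step 1: reduction to a scalar problem.}
Declare a spacing of length $s$ \emph{active} with probability $q(s)$,
and \emph{idle} otherwise, independently of the other spacings. The
marks, the lengths $A=(A_1,A_2,\dots)$ of the active spacings, and the
lengths $B_1,B_2,\dots$ of the idle ones are three independent i.i.d.\
sequences. A mark is active with probability $p$. The density of $A_1$
is $q(s)e^{-s}/p\le(1+s)e^{-s}$, so that $a:=\bb E[A_1]\le 3$ and
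$\bb E[A_1^2]\le 8$. The mean $b$ of $B_1$ satisfies
$(1-p)b=1-pa\ge 1/4$.

Let $\mc N$ be the number of active spacings completed by time $t$.
Let $\ell=pt$ and $\mf p(k,\ell)=e^{-\ell}\ell^k/k!$. Since
$K-I=p\,(\bb E[J_{A_1}]-I)$,
\begin{gather*}
\bb E[K_{\sigma_1}\cdots K_{\sigma_{j(t)}}] \;=\; \sum_{k\ge 0}
\bb E\big[\,\bb P[\mc N=k\,|\,A]\; J_{A_1}\cdots J_{A_k}\big]\;, \\
e^{t(K-I)} \;=\; \sum_{k\ge 0} \mf p(k,\ell)\,
\bb E[J_{A_1}\cdots J_{A_k}]\;.
\end{gather*}
Both families of weights add up to $1$. The norm to be estimated is
therefore at most $2\Sigma$, where
\begin{equation*}
\Sigma \;=\; \sum_{k\ge 0} \bb E\Big[\big(\mf p(k,\ell)
-\bb P[\mc N=k\,|\,A]\big)^+\Big]\;.
\end{equation*}
The expected number of active spacings which begin in $[0,t]$ is
$p(1+t)$. For $t\le 1$ this gives
$\Sigma\le\bb P[\mc N\ge 1]+\ell\le 3p$. Assume from now on that
$t\ge 1$.

\smallskip\noindent{\bf Step 2: the idle spacings.} For $u\ge 0$, let
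$n(u)=\min\{i:B_1+\dots+B_i>u\}$, and let
$O_u=B_1+\dots+B_{n(u)}-u$. The density of $B_1$ is proportional to
$(1-q(s))e^{-s}$, and $1-q$ is non-increasing. Hence
$\bb P[B_1>v+s]\le e^{-s}\,\bb P[B_1>v]$, and both $B_1$ and $O_u$ are
stochastically smaller than an exponential variable of mean $1$. By
Wald's identities, $u+O_u-b\,n(u)$ has mean zero and variance
$\Var(B_1)\,\bb E[n(u)]$. Consequently,
\begin{equation}
\label{e45}
u \;\le\; b\,\bb E[n(u)] \;\le\; u+1\;, \qquad
\Var(n(u)) \;\le\; C\,(1+u)\;.
\end{equation}

\smallskip\noindent{\bf Step 3: a lower bound on the weights.} Fix $k$
and $A$ such that $T_k:=A_1+\dots+A_k\le t$, and let $n=n(t-T_k)$. If
exactly $k$ active marks precede the $n$-th idle mark, the $n$-th idle
spacing contains $t$, and $\mc N=k$. Given all the lengths, this event
has probability
\begin{equation*}
\binom{n+k-1}{k}p^k(1-p)^n \;=\; \int_0^\infty
\mf p\Big(k,\frac{pv}{1-p}\Big)\, \frac{v^{n-1}e^{-v}}{(n-1)!}\, dv\;.
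\end{equation*}
Let $G$ be a variable which, given the lengths, has the Gamma density
appearing in this integral. Define $z\ge -1$ by $1+z=G/[(1-p)t]$. We
have shown that
\begin{equation}
\label{e46}
\bb P[\mc N=k\,|\,A] \;\ge\; \mf p(k,\ell)\;
\bb E\big[e^{-\ell z}(1+z)^k\,\big|\,A\big]\;.
\end{equation}
For all $z\ge -1$ and all integers $k\ge 0$,
\begin{equation}
\label{e47}
e^{-\ell z}(1+z)^k \;\ge\; 1+(k-\ell)z-2(k+\ell)z^2\;.
\end{equation}
This is clear if $k=0$. If $z\ge -1/2$, it follows from
$\log(1+z)\ge z-z^2$. If $k\ge 1$ and $z<-1/2$, the right hand side is
negative.

Let $W_k=T_k-a\ell$. Given $n$, the variable $G$ has mean $n$ and
variance $n$. By \eqref{e45} and the identity $(1-p)b=1-pa$, there is
$\omega\in[0,1]$ such that
\begin{equation}
\label{e48}
\bb E[z\,|\,A] \;=\; \frac{\omega-W_k}{(1-pa)\,t}\;, \qquad
\Var(z\,|\,A) \;\le\; \frac Ct\;\cdot
\end{equation}

\smallskip\noindent{\bf Step 4: summation.} Let now $k$ be a Poisson
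variable of mean $\ell$, independent of $A$. By
\eqref{e46}--\eqref{e48}, and since $t\ge 1$,
\begin{equation*}
\Sigma \;\le\; \bb P[T_k>t] \;+\; C\;\bb E\Big[\,
\frac{|k-\ell|\,(1+|W_k|)}{t} \;+\;
(k+\ell)\Big(\frac 1t+\frac{W_k^2}{t^2}\Big)\Big]\;.
\end{equation*}
The first term is at most $a\ell/t\le 3p$. As $W_k$ is a centered
compound Poisson variable, $\bb E[W_k^2]=\ell\,\bb E[A_1^2]\le 8\ell$
and
$\bb E[kW_k^2]=\ell\,(\bb E[W_k^2]+\bb E[A_1^2])\le 8\ell(\ell+1)$.
Furthermore $\bb E|k-\ell|\le 2\ell$, and
$\bb E[\,|k-\ell|\,|W_k|\,]\le 3\ell$ by the Schwarz inequality. Thus
$\Sigma\le C\{\ell/t+\ell(\ell+1)/t^2\}\le Cp$.
\end{proof}

In the rest of this section, $P_t$ is the semigroup of the trace
process, the cells are the wells, and $\zeta(t)$, $\widehat P_t$ refer
to the corresponding resampled process. Set $\epsilon=\lambda/\gamma$.
Regard $\Psi$ as a kernel from $\ms E_N$ to $S$, and let $\Lambda$ be
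the kernel from $S$ to $\ms E_N$ with rows $\Lambda(x,\cdot)=\pi_x$.
Then
\begin{equation*}
\Pi=\Psi\Lambda\;, \qquad V=\bb E[P_\sigma]\,\Psi\;, \qquad
Q=\gamma\,(\Lambda V-I)\;.
\end{equation*}

\begin{proposition}
\label{p3}
For all $t\ge 0$,
\begin{gather}
\label{e43}
\Vert\Lambda\widehat P_t-e^{tQ}\Lambda\Vert \;\le\; C\epsilon\;, \\
\label{e44}
\Vert\widehat P_t-Ve^{tQ}\Lambda\Vert \;\le\; C\epsilon+2e^{-\gamma t}\;.
\end{gather}
For every initial state $\nu$, the distributions of
$(\zeta(t_1),\dots,\zeta(t_k))$ and $(\xi_1,\dots,\xi_k)$ differ in
norm by at most $Ck\epsilon+2\sum_i e^{-\gamma s_i}$.
\end{proposition}

\begin{proof}
Change the unit of time so that $\gamma=1$. By \eqref{e42}, the
matrices $K_s=\Lambda P_s\Psi$ satisfy the hypothesis of Lemma
\ref{l2}, and $K-I=Q$. Conditioning on the resampling times,
\begin{equation*}
\Lambda\widehat P_t \;=\;
\bb E[K_{\sigma_1}\cdots K_{\sigma_{j(t)}}\,\Lambda P_\alpha]\;,
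\qquad \alpha=t-\sigma_1-\dots-\sigma_{j(t)}\;.
\end{equation*}
By Lemma \ref{l1},
$\Vert\Lambda P_\alpha-\Lambda\Vert\le 8\epsilon(1+\alpha)$. Since
$\bb E[\alpha]\le 1$, Lemma \ref{l2} gives \eqref{e43}.

Conditioning on the first resampling time,
\begin{equation*}
\widehat P_t \;=\; e^{-t}P_t+\int_0^t e^{-s}\,P_s\Psi\,
\Lambda\widehat P_{t-s}\, ds\;.
\end{equation*}
By \eqref{e43}, and since $\Vert Q\Vert\le 2\epsilon$, we have
$\Vert\Lambda\widehat P_{t-s}-e^{tQ}\Lambda\Vert\le
C\epsilon+2\epsilon s$. As $V=\int_0^\infty e^{-s}P_s\Psi\,ds$, this
proves \eqref{e44}.

By \eqref{e44}, at a total cost $Ck\epsilon+2\sum_i e^{-\gamma s_i}$
we may replace each transition kernel $\widehat P_{s_i}$ by
$Ve^{s_iQ}\Lambda$. The resulting vector $(\xi'_1,\dots,\xi'_k)$ is
sampled as follows. Draw $x_0$ from $\nu V$. For $i\ge 1$, draw $y_i$
from $e^{s_iQ}(x_{i-1},\cdot)$, then $\xi'_i$ from $\pi_{y_i}$, then
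$x_i$ from $V(\xi'_i,\cdot)$. If the last draw is replaced by
$x_i=y_i$, the procedure yields $(\xi_1,\dots,\xi_k)$. Since
$(\Lambda V)(y,y)\ge 1-\epsilon$, the two procedures can be coupled so
as to agree with probability at least $1-k\epsilon$.
\end{proof}

\section{Convergence of the finite-dimensional distributions}
\label{sec5}

Since $R^{\ms E}\ge R$ on $\ms E_N\times\ms E_N$, the trace process
and the partition of $\ms E_N$ into wells satisfy \eqref{e31} with
$\mf g=\gr$. So do the original chain and the partition of $E_N$ into
the wells and the points of $\Delta_N$. (If $\gr=\infty$, then $\Pi=I$
and resampling has no effect.)

\smallskip\noindent{\bf Proof of Theorem \ref{t1}.} Apply Corollary
\ref{c2} to the trace process, and add the bound given by the last
assertion of Proposition \ref{p3}. \qed

\smallskip\noindent{\bf Proof of Theorem \ref{t2}.} By {\bf (E)},
$\gamma\le\gr$ for large $N$. Apply Corollary \ref{c3} to the trace
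process, taking for $A_*$ a well of largest measure. Together with
Proposition \ref{p3}, it shows that for all $x_1,\dots,x_k\in S$,
\begin{equation}
\label{e51}
\begin{split}
& \Big|\, \bb P_{\nu_N}\big[X^N_{t_i\theta_N}=x_i\,,\ 1\le i\le k\big]
-\bb P\big[Y^N_{t_i\theta_N}=x_i\,,\ 1\le i\le k\big] \Big| \\
&\qquad \le\; C\,k\,\frac{\lambda}{\gamma}
+\frac{k\,\gamma}{\gr}\,\big\{1+k+9H_*(\nu_N)\big\}
+2\sum_{i=1}^k e^{-\gamma\theta_N s_i}\;.
\end{split}
\end{equation}
The last two terms vanish as $N\to\infty$. Under {\bf (R)},
$\theta_N\lambda$ is bounded, so the first one vanishes too. Moreover,
$\theta_NQ$ converges to the generator $\mf L$ with rates $r$. This
proves (a).

Since $(\pi_xV)(x)\ge 1-\lambda/\gamma$, part (a) shows that {\bf (R)}
implies the convergence stated in (b). Conversely, assume this
convergence, and let $d_x(s)=\bb P_{\pi_x}[X^N_s\ne x]$. By
\eqref{e41}, for each $\delta>0$,
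\begin{equation*}
\bb E[d_x(\sigma)] \;\le\; e^{-\gamma\theta_N\delta}
+\frac 2\delta\int_0^{2\delta}d_x(s\theta_N)\, ds
\;\longrightarrow\; \frac 2\delta\int_0^{2\delta}
\{1-e^{s\mf L}(x,x)\}\, ds\;.
\end{equation*}
The limit vanishes with $\delta$. Hence
$\lambda/\gamma=\max_x\bb E[d_x(\sigma)]\to 0$ and
$\pi_xV\to\delta_x$. By \eqref{e51} with $k=1$,
$e^{t\theta_NQ}\to e^{t\mf L}$ for every $t>0$. Integrating against
$e^{-t}dt$ gives $(I-\theta_NQ)^{-1}\to(I-\mf L)^{-1}$. Matrix
inversion being continuous, $\theta_NQ\to\mf L$, which is {\bf (R)}.
\qed

\smallskip\noindent{\bf Proof of Corollary \ref{c1}.} The largest well
has $\pi_{\ms E}$-measure at least $1/\kappa$, so that
$\ms M\le\kappa\max_x\ms M_x$. By Jensen's inequality,
\begin{equation*}
H_*(\nu_N) \;\le\; \log\{1+\ms M\,\pi_{\ms E}(f^2)\}
\;\le\; \log(1+\kappa C_0)\;,
\end{equation*}
and {\bf (E)} holds. By stationarity, the events
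$\{X^N_0=x_0,\,X^N_\sigma\ne x_0\}$ and
$\{X^N_0\ne x_0,\,X^N_\sigma=x_0\}$ have the same probability under
$\bb P_{\pi_{\ms E}}$. This probability is thus at most
$\ms M_{x_0}\lambda/\gamma$. By the Schwarz inequality,
\begin{equation*}
\{1-(\nu_NV)(x_0)\}^2 \;\le\; \pi_{\ms E}(f^2)\,\ms M_{x_0}\,
\lambda/\gamma \;\le\; C_0\,\lambda/\gamma\;,
\end{equation*}
which vanishes by {\bf (R)}. \qed

\smallskip\noindent{\bf Proof of Theorem \ref{t3}.} Let $\zeta(t)$ now
be the resampled process of the original chain, for the partition into
the wells and the points of $\Delta_N$, and let $\widehat P_t$ be its
semigroup. By Corollary \ref{c2} with $\Phi=\Psi$, it is enough to
prove the theorem for $\zeta$. The same corollary with $k=1$ shows
that $\zeta$ satisfies {\bf (D)}. Resampling only adds jumps between
points of $\ms E_N$. By \eqref{e22}, the trace $\zeta^{\ms E}$ of
$\zeta$ on $\ms E_N$ is therefore the process studied in Proposition
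\ref{p3}. By {\bf (R)}, $\epsilon=\lambda/\gamma\to 0$ and
$\rho:=\lim_N\theta_N\lambda$ is finite.

Fix $0<\delta<\min_i s_i$. Let $\tau_i$ be the first time at which
$\zeta$ is resampled in a well after having spent a time
$(t_i-\delta)\theta_N$ in $\ms E_N$, and let $Z_i$ be the label of
that well. On the clock of the trace, this resampling happens at time
$(t_i-\delta)\theta_N$ plus an exponential time of rate $\gamma$. By
{\bf (D)}, and since $\gamma\theta_N\to\infty$,
\begin{equation}
\label{e52}
\lim_{N\to\infty}\bb P_{\nu_N}\big[\,(t_i-\delta)\theta_N\le\tau_i
\le t_i\theta_N\,\big] \;=\; 1\;.
\end{equation}
Given $\zeta^{\ms E}((t_i-\delta)\theta_N)=\eta$, the label $Z_i$ has
distribution $V(\eta,\cdot)$. By Proposition \ref{p3}, and because
$(\pi_yV)(y)\to 1$, the vector $(Z_1,\dots,Z_k)$ converges in
distribution to $(Y_{t_1-\delta},\dots,Y_{t_k-\delta})$.

Let $\mc G_i$ be the $\sigma$-algebra generated by $\tau_i$, by $Z_i$,
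and by the trajectory and the resampling times strictly before
$\tau_i$. Conditionally on $\mc G_i$, the process
$\zeta(\tau_i+\cdot)$ is the resampled process started from
$\pi_{Z_i}$. Fix $y$ such that $\bb P[Y_{t_i-\delta}=y]>0$. The event
$\{Z_i=y,\,\tau_i\le t_i\theta_N\}$ has a probability bounded away
from $0$ for large $N$. Hence {\bf (D)} also holds for $\zeta$ started
from $\pi_y$.

Let $d(s)=\bb P_{\pi_y}[\zeta(s)\notin\ms E^y_N]$. Up to any given
time, $\zeta$ spends no more time in the other wells than
$\zeta^{\ms E}$ does. By \eqref{e43},
$\bb P_{\pi_y}[\zeta^{\ms E}(s)\notin\ms E^y_N]\le\lambda s+C\epsilon$.
Adding the time spent in $\Delta_N$, we get
\begin{equation*}
\int_0^{2\delta\theta_N}d(s)\, ds \;\le\;
\{2\rho\,\delta^2+o(1)\}\,\theta_N\;.
\end{equation*}
Lemma \ref{l1}, applied to $\zeta$, then gives
\begin{equation*}
\sup_{u\le\delta\theta_N}\Vert\pi_y\widehat P_u-\pi_y\Vert
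\;\le\; 8\rho\,\delta+o(1)\;.
\end{equation*}

By this bound and \eqref{e52}, outside an event of vanishing
probability, the conditional distribution of $\zeta(t_i\theta_N)$
given $\mc G_i$ is within $8\rho\delta+o(1)$ of $\pi_{Z_i}$. At a
total cost $Ck\rho\delta+o(1)$, we may thus replace
$\Psi(\zeta(t_i\theta_N))$ by $Z_i$ for $i<k$, and then, as
$Z_1,\dots,Z_k$ are $\mc G_k$-measurable, replace $\zeta(t_k\theta_N)$
by a sample of $\pi_{Z_k}$. To finish, let $N\to\infty$ and then
$\delta\to 0$. \qed

\section{On assumption (E)}
\label{sec6}

A chain which comes from a well of small measure may enter the next
well very far from equilibrium. It may then need a time of order
$H/\gr$ to relax, and may leave in the meantime. The example below
realizes this scenario.

Let $n=n_N\to\infty$, $n\le N$, and let
$E_N=\{\mf a,\mf b,\mf c\}\cup\{0,\dots,n\}$. The non-zero rates are
\begin{gather*}
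R(j,j+1)=2N\;, \quad R(j+1,j)=N\;, \quad 0\le j<n\;, \\
R(\mf a,0)=R(0,\mf a)=1\;, \quad R(n,\mf b)=R(n,\mf c)=N\;, \quad
R(\mf b,n)=R(\mf c,n)=1\;.
\end{gather*}
The chain is reversible for the weights $1$ at $\mf a$, $2^j$ at $j$,
and $N2^n$ at $\mf b$ and at $\mf c$. Take $\ms E^1_N=\{\mf a\}$,
$\ms E^2_N=\{0,\dots,n,\mf b\}$, $\ms E^3_N=\{\mf c\}$, $\theta_N=1$
and $\nu_N=\pi_1$. We claim that
\begin{equation}
\label{e61}
H(\nu_N|\pi) \;=\; (n+1)\log 2+\log(N+1)\;, \qquad
N/12 \;\le\; \gr \;\le\; 4N\;.
\end{equation}
The identity holds because the total weight is $(N+1)2^{n+1}$. The
upper bound on $\gr$ is given by the indicator of $0$. For the lower
bound, rename $\mf b$ as $n+1$, and let $\nabla_i=f(i+1)-f(i)$ and
$c_0=(1-2^{-1/2})^{-1}$. By the Schwarz inequality,
\begin{equation*}
\sum_{j=0}^n 2^j\,[f(j)-f(\mf b)]^2 \;\le\; c_0\sum_{j=0}^n 2^{j/2}
\sum_{i=j}^n 2^{i/2}\,\nabla_i^2 \;\le\;
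c_0^2\sum_{i=0}^n 2^i\,\nabla_i^2\;.
\end{equation*}
The bond $(i,i+1)$ has conductance at least $N2^i$ and $c_0^2<12$,
which proves the claim.

\begin{lemma}
\label{l3}
Let $1\ll\gamma\ll N$. Assume that $\gamma n/N\to v\in[0,\infty]$ and
that $n/N\to s$. Then {\bf (R)} holds with
\begin{gather*}
r(1,3)=1-r(1,2)=e^{-v}/2\;, \\
r(2,3)=r(3,2)=1/2\;, \qquad r(2,1)=r(3,1)=0\;,
\end{gather*}
and, for every $t>0$,
\begin{gather}
\label{e62}
\lim_{N\to\infty}\bb P_{\mf a}[X^N_t=3] \;=\;
\tfrac 12\,\big\{1-e^{-(t-s)^+}\big\}\;, \\
\label{e63}
\lim_{N\to\infty}\bb P[Y^N_t=3] \;=\;
\tfrac 12\,\big\{1-e^{-t}-(1-e^{-v})\,t\,e^{-t}\big\}\;.
\end{gather}
\end{lemma}

\begin{proof}
Let $T$ be the hitting time of $\{\mf b,\mf c\}$, for the chain
started at $0$ or at $n$. Suppress for a moment the jump from $0$ to
$\mf a$. Before $T$, the chain is then a random walk with drift $N$,
reflected at $0$. It needs a mean time at most $1/N$ to go from $j$ to
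$j+1$, and each visit to $n$ ends with a jump to $\{\mf b,\mf c\}$
with probability $2/3$. Thus $NT$ is tight if the walk starts at $n$.
If it starts at $0$, then $NT/n\to 1$ in probability, by the law of
large numbers. In both cases the mean time spent at $0$ before $T$ is
$O(1/N)$. Restoring the jump to $\mf a$ therefore changes the
distribution of the path up to time $T$ by $O(1/N)$.

By symmetry, $\eta(T)$ is uniform on $\{\mf b,\mf c\}$ and independent
of $T$. The holding rates at $\mf b$ and $\mf c$ are $1\ll\gamma$.
Hence, for $j=0$ and $j=n$,
\begin{equation*}
V(j,1)=o(1)\;, \qquad V(j,3)=\tfrac 12\,\bb E_j[e^{-\gamma T}]+o(1)\;.
\end{equation*}
So $V(0,3)\to e^{-v}/2$ and $V(n,3)\to 1/2$. Conditioning on the first
jump, $r_N(1,y)=\gamma V(0,y)/(1+\gamma)$ for $y\ne 1$, and
$r_N(3,y)=\gamma V(n,y)/(1+\gamma)$ for $y\ne 3$. The two remaining
limits follow from the reversibility relation
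$\pi(\ms E^2_N)\,r_N(2,y)=\pi(\ms E^y_N)\,r_N(y,2)$. Since
$\pi_1V\to\delta_1$, solving the forward equation for the rates $r$
gives \eqref{e63}.

Starting from $\mf a$, the time $T$ converges in distribution to $s$
plus an exponential variable of mean $1$. Starting from the uniform
measure on $\{\mf b,\mf c\}$, the probability of being outside this
set at any given time is at most
$\pi(\{\mf b,\mf c\}^c)/\pi(\{\mf b,\mf c\})=1/N$. These two facts and
the symmetry between $\mf b$ and $\mf c$ give \eqref{e62}.
\end{proof}

\noindent{\bf Proof of Proposition \ref{p1}.} For (a), take
$n=\lfloor\beta N\rfloor$. Then $s=\beta$, and $v=\infty$ for every
admissible $\gamma$. The limit \eqref{e62} vanishes for $t\le\beta$
and is positive for $t>\beta$, whereas the transition probabilities of
a finite-state Markov chain are analytic in $t$.

For (b), take $\gamma=\sqrt N$ and $n=\lfloor\beta\sqrt N\rfloor$.
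Then $s=0$ and $v=\beta$. At $t=1$, the limits \eqref{e62} and
\eqref{e63} differ by $(1-e^{-\beta})/(2e)\ge\beta/9$.

In both cases the entropy bound follows from \eqref{e61}, since
$12\log 2<9$. \qed

\begin{remark}
\label{r1}
For $\gamma=\sqrt N$ and $n=\lfloor N^{1/4}\rfloor$, Theorem \ref{t2}
applies, although the $L^2$ condition of \cite{bl} fails by a factor
of order $N2^n$. The limit jumps from $1$ to $3$, while the order
always passes through $2$, so there is no convergence in the Skorohod
topology. By \cite[Theorem 2.3]{lms}, the resolvent condition fails
for these wells.
\end{remark}

\section{Applications}
\label{sec7}

The first model below is non-reversible and has a growing number of
wells. The second one is taken from \cite{bl}.

\subsection{Networks of cubes}
Fix $d\ge 3$. Let $E_N$ be the disjoint union of $\kappa_N$ copies of
$\{1,\dots,N\}^d$, which are the wells. Inside each cube, the chain
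jumps to each nearest neighbor at rate $1$. Add any further jumps,
within the cubes or between them, subject to two conditions. The chain
is irreducible with uniform stationary measure, and the rates of all
the jumps which leave any given cube add up to at most $D_N$. This is
a many-well variant of the dog graph of \cite[Section 8.1]{bl}, with a
divergence-free drift of arbitrary strength. Let
\begin{equation*}
\delta_N \;=\; \Big\{\frac{D_N\,[1+\log(\kappa_NN^d)]}{N^{d-2}}
\Big\}^{1/2}\;, \qquad \gamma \;=\; \frac{D_N}{\delta_N\,N^d}\;\cdot
\end{equation*}

\begin{proposition}
\label{p4}
Suppose that $\delta_N\le 1$. For every initial state and all
$0<t_1<\dots<t_k$, the distributions of $(\eta(t_1),\dots,\eta(t_k))$
and $(\xi_1,\dots,\xi_k)$ differ in norm by at most
$Ck\,\delta_N+2\sum_i e^{-\gamma s_i}$.
\end{proposition}

\begin{proof}
Additional jumps can only increase $\gr$. It is thus at least the
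spectral gap of the simple random walk on the cube, which is at least
$4/N^2$. By \eqref{e23}, $\lambda\le D_N/N^d=\gamma\,\delta_N$. Every
$\nu$ satisfies $H(\nu|\pi)\le\log|E_N|$, and
$\gamma\,(1+\log|E_N|)=\delta_N/N^2$. In particular $\gamma\le\gr$.
Apply Theorem \ref{t1}, with the identity for $\Phi$.
\end{proof}

If $D_N$ is bounded, $\delta_N$ vanishes as soon as
$\log\kappa_N\ll N^{d-2}$, whatever the geometry of the network and
however many time scales it has.

\subsection{A polymer in the depinned phase}
Consider the polymer dynamics of \cite{cmt, clmst}, with the two wells
of \cite[Section 8.2]{bl}, and let $\theta_N$ be its relaxation time.
We use three facts recorded in that section. First,
$\theta_N^{-1}=O(N^{-5/2}\log^8N)$ \cite[Theorem 3.5]{cmt}. Second,
$\gr\ge N^{-2-\delta}$ for every $\delta>0$ and all large $N$
\cite[Proposition 2.6]{clmst}. Third, {\bf (R)} holds with
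$r(1,2)=r(2,1)=1/2$ whenever $\theta_N^{-1}\ll\gamma_N\ll\gr$.

Take $\gamma_N=\theta_N^{-1}\log N$. Then {\bf (E)} holds provided
$H(\nu_N|\pi_{\ms E})\le N^a$ for some $a<1/2$. By Theorem \ref{t2},
along any subsequence for which $\nu_NV$ converges, the
finite-dimensional distributions of $(X^N_{t\theta_N}:t>0)$ converge
to those of the two-state chain with rates $1/2$ and initial
distribution $\lim\nu_NV$. For instance, $\nu_N$ may be the
equilibrium measure conditioned on any subset of $\ms E_N$ of
probability at least $\exp\{-N^a\}$. The $L^2$ theory of \cite{bl}
requires this probability to stay bounded away from zero.

\begin{thebibliography}{99}

\bibitem{acgm} L. Avena, F. Castell, A. Gaudilli\`ere, C. M\'elot:
  Approximate and exact solutions of intertwining equations through
  random spanning forests. In: \emph{In and Out of Equilibrium 3},
  Birkh\"auser, 2021.

\bibitem{bl2} J. Beltr\'an, C. Landim: Tunneling and metastability of
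  continuous time Markov chains. J. Stat. Phys. {\bf 140} (2010).

\bibitem{bl7} J. Beltr\'an, C. Landim: Tunneling and metastability of
  continuous time Markov chains II, the nonreversible case. J. Stat.
  Phys. {\bf 149} (2012).

\bibitem{bl} J. Beltr\'an, C. Landim: A martingale approach to
  metastability. Probab. Theory Related Fields {\bf 161} (2015).
  Numbering as in arXiv:1305.5987, May 2013.

\bibitem{ber} N. Berglund: Reducing metastable continuous-space Markov
  chains to Markov chains on a finite set. arXiv:2303.12624.

\bibitem{bg} A. Bianchi, A. Gaudilli\`ere: Metastable states,
  quasi-stationary distributions and soft measures. Stochastic
  Process. Appl. {\bf 126} (2016).

\bibitem{bgm} A. Bianchi, A. Gaudilli\`ere, P. Milanesi: On soft
  capacities, quasi-stationary distributions and the pathwise approach
  to metastability. J. Stat. Phys. {\bf 181} (2020). arXiv:1807.11233.

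\bibitem{begk} A. Bovier, M. Eckhoff, V. Gayrard, M. Klein:
  Metastability and low lying spectra in reversible Markov chains.
  Comm. Math. Phys. {\bf 228} (2002).

\bibitem{bh} A. Bovier, F. den Hollander: \emph{Metastability: A
    Potential-Theoretic Approach}. Springer, 2015.

\bibitem{clmst} P. Caputo, H. Lacoin, F. Martinelli, F. Simenhaus,
  F. L. Toninelli: Polymer dynamics in the depinned phase:
  metastability with logarithmic barriers. Probab. Theory Related
  Fields {\bf 153} (2012).

\bibitem{cmt} P. Caputo, F. Martinelli, F. L. Toninelli: On the
  approach to equilibrium for a polymer with adsorption and repulsion.
  Electron. J. Probab. {\bf 13} (2008).

\bibitem{cgov} M. Cassandro, A. Galves, E. Olivieri, M. E. Vares:
  Metastable behavior of stochastic dynamics: a pathwise approach.
  J. Stat. Phys. {\bf 35} (1984).

\bibitem{gpv} M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan:
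  Nonlinear diffusion limit for a system with nearest neighbor
  interactions. Comm. Math. Phys. {\bf 118} (1988).

\bibitem{hms} B. Hilder, P. van Meurs, U. Sharma: Non-equilibrium
  functional inequalities for finite Markov chains. arXiv:2602.17579.

\bibitem{hs} B. Hilder, U. Sharma: Quantitative coarse-graining of
  Markov chains. SIAM J. Math. Anal. {\bf 56} (2024).
  arXiv:2201.10256.

\bibitem{kl} S. Kim, J. Lee: Metastability of interacting stochastic
  systems with countably many metastable states: beyond positive
  recurrence. arXiv:2609.02331.

\bibitem{llm} C. Landim, M. Loulakis, M. Mourragui: Metastable Markov
  chains: from the convergence of the trace to the convergence of the
  finite-dimensional distributions. Electron. J. Probab. {\bf 23}
  (2018). arXiv:1703.09481.

\bibitem{lms} C. Landim, D. Marcondes, I. Seo: A resolvent approach to
  metastability. J. Eur. Math. Soc. {\bf 27} (2025). arXiv:2102.00998.

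\bibitem{ll} F. Legoll, T. Leli\`evre: Effective dynamics using
  conditional expectations. Nonlinearity {\bf 23} (2010).

\bibitem{ov} E. Olivieri, M. E. Vares: \emph{Large Deviations and
    Metastability}. Cambridge University Press, 2005.

\bibitem{sns} M. Sarich, F. No\'e, C. Sch\"utte: On the approximation
  quality of Markov state models. Multiscale Model. Simul. {\bf 8}
  (2010).

\end{thebibliography}

\end{document}
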